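\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bs}{\backslash}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Vaisman nilmanifolds without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bazzoni's theorem that a nilmanifold $\Gamma\bs G$ with a Vaisman structure has $G\cong H(1,n)\times\bR$. It rests on Stokes' theorem and the Poisson equation for functions, and it applies to every nilmanifold which receives a map of non-zero degree from a compact Vaisman manifold.
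\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:1}

We begin with the objects involved and the history of the problem, and then collect the elementary identities on which the proof is based. All manifolds are connected.

A \emph{nilmanifold} is a compact manifold $\Gamma\bs G$, where $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice. Left-invariant forms descend to it, and $G$ acts on it from the right. The Lie algebra $\fg$ of $G$ has a basis $X_1,\ldots,X_m$, with dual basis $e^1,\ldots,e^m$, such that
\begin{equation}\label{eq:basis}
[X_k,\fg]\subset\langle X_{k+1},\ldots,X_m\rangle,\qquad\text{hence}\qquad de^k\in\Lambda^2\langle e^1,\ldots,e^{k-1}\rangle .
\end{equation}
Let $H(1,n)$ be the Heisenberg group of dimension $2n+1$. Then $G\cong H(1,n)\times\bR$ if and only if $\fg^*$ has a basis $p_1,q_1,\ldots,p_n,q_n,\tau,\varepsilon$ with
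\begin{equation}\label{eq:heis}
dp_i=dq_i=d\tau=0,\qquad d\varepsilon=\sum_{i=1}^n p_i\wedge q_i .
\end{equation}

A Hermitian structure $(g,J)$ with fundamental form $\omega=g(J\cdot,\cdot)$ is \emph{locally conformal K\"ahler} (lcK) if $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$. It is \emph{Vaisman} if, in addition, $\theta$ is non-zero and parallel. Among nilmanifolds, only tori are K\"ahler \cite{BG,Hasegawa}, whereas the quotients of $H(1,n)\times\bR$ are Vaisman \cite{CFdL}. Ugarte conjectured that no other group gives a non-K\"ahler lcK nilmanifold \cite{Ugarte}. Sawai confirmed this for left-invariant $J$ \cite{Sawai}. Bazzoni confirmed it for Vaisman structures, with no invariance assumption \cite{Bazzoni}:

\begin{theorem*}
If a nilmanifold $\Gamma\bs G$ of dimension $2n+2\geq 4$ carries a Vaisman structure, then $G\cong H(1,n)\times\bR$.
\end{theorem*}

Bazzoni uses the structure theorem \cite{OV} and the splitting theorem \cite{BMO} for compact Vaisman manifolds to pass to a Sasakian manifold. He then applies the argument of \cite{CDMY1}, which depends on Tievsky's model \cite{Tievsky}; Kasuya treats this Sasakian step by mixed Hodge theory \cite{Kasuya}. A second proof, by Cappelletti-Montano, De Nicola, Marrero and Yudin \cite{CDMY2}, constructs an ``almost formal'' model of a Vaisman manifold and classifies the nilmanifolds having such a model. Gomes extends the theorem to solvmanifolds \cite{Gomes}, building on \cite{BMO} and \cite{DY}. These arguments all rely on minimal models and on Hodge theory for transversely K\"ahler foliations.

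The proof given in Section \ref{sec:2} needs none of these results, nor the theorems of Nomizu and Mal'cev. We deform the identity map until all left-invariant 1-forms pull back to \emph{coclosed} forms. Two inductions along the basis \eqref{eq:basis} show that the pulled-back forms are automatically adapted to the Vaisman structure, and Stokes' theorem then yields \eqref{eq:heis}.

Several ideas are borrowed. The closest precedent is the work of De Nicola and Yudin \cite{DY}, who use Sullivan's lifting property to map an aspherical Sasakian manifold with nilpotent fundamental group to a nilmanifold, so that invariant forms pull back into Tievsky's model. The use of $d^c$-closed forms comes from \cite{DGMS}, and testing against the top-degree form is in the spirit of \cite{BG,Hasegawa}. Normalizing a flat nilpotent connection by means of a metric goes back to Chen \cite{Chen}; see also \cite[\S 3.2]{Katsuda}. For \emph{harmonic} 1-forms, Step 2 below is the classical invariance under Killing fields, and Step 3 is due to Kashiwada \cite{Kashiwada} and Vaisman \cite{Vaisman}. Our observation is that both facts propagate to the non-closed forms, and that this suffices.

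Let now $(V,g,J)$ be a compact Vaisman manifold of dimension $2n+2$, scaled so that $|\theta|=1$. Put
\[
A=\theta^\sharp,\qquad B=-JA,\qquad \eta=g(B,\cdot),\qquad \sigma=d\eta .
\]
It is standard that $A$ and $B$ are Killing fields preserving $J$ \cite{Vaisman}. (The Levi-Civita connection $D$ of the local K\"ahler metrics satisfies $DJ=0$, $Dg=\theta\otimes g$ and $DA=-\frac12\id$, hence $DB=\frac12J$, and both claims follow.) Since $\iota_A\omega=-\eta$, the equation $\Lie_A\omega=0$ reads
\[
\omega=\sigma+\eta\wedge\theta .
\]
Thus $\sigma$ is the fundamental form of the Hermitian bundle $\langle A,B\rangle^\perp$, extended by zero. In particular $\theta$ and $\eta$ are invariant under $A$ and $B$.

We let $J$ act on forms by $(J\beta)(v_1,\ldots,v_k)=\beta(Jv_1,\ldots,Jv_k)$. As $J$ is integrable, $d^c=J^{-1}dJ=i(\bar\partial-\partial)$ is a derivation anticommuting with $d$.

A form is \emph{basic} if it is annihilated by $\iota_A$, $\iota_B$, $\Lie_A$ and $\Lie_B$. Basic forms are an algebra which contains $\sigma$ and is stable under $d$ and $J$. They vanish in degrees above $2n$, and $J$ is the identity on those of degree $2n$. For a basic $2n$-form $\beta$ we set
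\[
I(\beta)=\int_V\beta\wedge\eta\wedge\theta .
\]
If $\gamma$ is basic of degree $2n-1$, then $\gamma\wedge\sigma=0$, so $d(\gamma\wedge\eta\wedge\theta)=d\gamma\wedge\eta\wedge\theta$. Hence
\begin{equation}\label{eq:stokes}
I(d\gamma)=0,\qquad\text{whereas}\qquad I(\sigma^n)\neq0 .
\end{equation}
Finally, we need Weil's formula from Hermitian linear algebra \cite[Proposition 1.2.31]{Huybrechts}, applied on $\langle A,B\rangle^\perp$. If $\gamma$ is a basic form of degree $k\leq n$ with $\gamma\wedge\sigma^{n-k+1}=0$, then
\begin{equation}\label{eq:weil}
*\gamma=c_k\,J\gamma\wedge\sigma^{n-k}\wedge\eta\wedge\theta ,
\end{equation}
where $c_k\neq0$ depends only on $k$ and $n$. We use this for $k=1$, where the hypothesis always holds, and for $k=2$.

Section \ref{sec:3} illustrates the scope of the argument with two examples.

\section{Main result}\label{sec:2}

Bazzoni's theorem is the case $V=\Gamma\bs G$, $F=\id$ of the following statement.

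\begin{theorem}\label{main}
Let $V$ be a compact Vaisman manifold and $\Gamma\bs G$ a nilmanifold, both of dimension $m=2n+2\geq4$. If there is a smooth map $F\colon V\to\Gamma\bs G$ of non-zero degree, then $G\cong H(1,n)\times\bR$.
\end{theorem}

\begin{proof}
\emph{Step 1. After a homotopy of $F$, the forms $\alpha^k=F^*e^k$ are coclosed.}

Given $k$ and $u\in C^\infty(V)$, the map $F_u(x)=F(x)\exp(u(x)X_k)$ is homotopic to $F$. The Maurer--Cartan form $\mu=\sum_j e^j\otimes X_j$ pulls back to
\[
F_u^*\mu=\Ad_{\exp(-uX_k)}F^*\mu+du\otimes X_k .
\]
By \eqref{eq:basis}, $\Ad_{\exp(-uX_k)}-\id$ takes values in $\langle X_{k+1},\ldots,X_m\rangle$. So replacing $F$ by $F_u$ leaves $\alpha^1,\ldots,\alpha^{k-1}$ unchanged and turns $\alpha^k$ into $\alpha^k+du$. The Poisson equation $\delta du=-\delta\alpha^k$ has a solution, since its right-hand side has integral zero. Doing this for $k=1,\ldots,m$ in turn proves the claim.

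As the degree of $F$ is non-zero,
\begin{equation}\label{eq:top}
\int_V\alpha^1\wedge\cdots\wedge\alpha^m\neq0 .
\end{equation}
Every non-zero element of $\Lambda\fg^*$ divides $e^1\wedge\cdots\wedge e^m$, so $F^*$ is injective on $\Lambda\fg^*$. Let $E_k$ be the span of $\alpha^1,\ldots,\alpha^k$ over $\bR$, with $E_0=0$ and $E=E_m$. We identify $(\Lambda\fg^*,d)$ with its image $(\Lambda E,d)$. Note that $dE_k\subset\Lambda^2E_{k-1}$.

\smallskip
\emph{Step 2. If $K$ is a Killing field and $\alpha\in E$, then $\alpha(K)$ is constant and $\Lie_K\alpha=0$.}

Assume this on $E_{k-1}$, and let $\alpha\in E_k$. In Cartan's formula
\[
\Lie_K\alpha=d(\alpha(K))+\iota_Kd\alpha ,
\]
the last term lies in $E_{k-1}$, so it is coclosed. The left-hand side is coclosed as well, because $\Lie_K$ commutes with $\delta$. Thus $\alpha(K)$ is harmonic, hence constant. It follows that $\Lie_K\alpha\in E_{k-1}$, so $\Lie_K^2\alpha=0$. Since $\Lie_K$ is skew-adjoint for the $L^2$ product, $\Lie_K\alpha=0$. This completes the induction.

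We apply this to $A$ and $B$. The linear map $E\to\bR^2$, $\alpha\mapsto(\alpha(A),\alpha(B))$, is onto: otherwise all of $E$ would annihilate a nowhere vanishing combination of $A$ and $B$, contradicting \eqref{eq:top}. Therefore
\[
E=W\oplus\bR\tau\oplus\bR\varepsilon ,
\]
where $W$ is the kernel and $\tau,\varepsilon$ are sent to $(1,0),(0,1)$. The space $W$ has dimension $2n$, and its elements are basic, as are $\tau-\theta$ and $\varepsilon-\eta$. Moreover $\iota_Ad\alpha=\iota_Bd\alpha=0$ for all $\alpha\in E$, whence
\begin{equation}\label{eq:dE}
dE_k\subset\Lambda^2(W\cap E_{k-1}) .
\end{equation}
If $\nu$ generates $\Lambda^{2n}W$, then $\nu\wedge\eta\wedge\theta=\nu\wedge\varepsilon\wedge\tau$ generates $\Lambda^mE$. So \eqref{eq:top} gives
\begin{equation}\label{eq:nu}
I(\nu)\neq0 .
\end{equation}

\smallskip
\emph{Step 3. If $\alpha\in W\oplus\bR\tau$ and $\beta=\alpha-\alpha(A)\theta$, then $d^c\beta=0$. In particular, $d^c$ vanishes on $W$.}

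We use induction on the least $k$ with $\alpha\in E_k$. The form $\beta$ is basic. As $\theta$ is parallel, $\beta$ is coclosed and $d\beta=d\alpha$. By \eqref{eq:dE} and the induction hypothesis, $d^cd\beta=0$, so $d^c\beta$ is closed.

Put $\gamma=dJ\beta$, so that $J\gamma=d^c\beta$. By \eqref{eq:weil},
\[
0=d{*\beta}=c_1\,d(J\beta\wedge\sigma^{n-1}\wedge\eta\wedge\theta)=c_1\,\gamma\wedge\sigma^{n-1}\wedge\eta\wedge\theta ,
\]
that is, $\gamma\wedge\sigma^{n-1}=0$. For $n=1$ this says $\gamma=0$. For $n\geq2$ we apply \eqref{eq:weil} to $\gamma$, and \eqref{eq:stokes} gives
\[
\|\gamma\|_{L^2}^2=c_2\,I(\gamma\wedge J\gamma\wedge\sigma^{n-2})=c_2\,I\big(d(J\beta\wedge d^c\beta\wedge\sigma^{n-2})\big)=0 .
\]
In both cases $d^c\beta=J\gamma=0$.

\smallskip
\emph{Step 4. The structure equations.}

Let $\alpha$ and $\beta$ be as in Step 3. The forms $d\beta$ and $d^c\beta=0$ have proportional components of type $(2,0)$, namely $\partial\beta^{1,0}$ and $-i\partial\beta^{1,0}$. So the real form $d\beta$ has type $(1,1)$, and $Jd\beta=d\beta$. Every $\rho\in\Lambda^{2n-2}W$ is $d^c$-closed, which means that $J\rho$ is closed. Since $J$ fixes basic $2n$-forms, \eqref{eq:stokes} gives
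\[
I(d\alpha\wedge\rho)=I(Jd\beta\wedge J\rho)=I\big(d(\beta\wedge J\rho)\big)=0 .
\]
Now $d\alpha\in\Lambda^2W$ by \eqref{eq:dE}, so \eqref{eq:nu} forces $d\alpha\wedge\rho=0$ for all $\rho\in\Lambda^{2n-2}W$. Hence $d\alpha=0$. Thus $\tau$ and all elements of $W$ are closed.

Finally, $d\varepsilon=\sigma+d(\varepsilon-\eta)$, so $(d\varepsilon)^n-\sigma^n$ is the differential of a basic form. By \eqref{eq:stokes}, $I((d\varepsilon)^n)=I(\sigma^n)\neq0$. Therefore $d\varepsilon\in\Lambda^2W$ is non-degenerate, and $d\varepsilon=\sum_ip_i\wedge q_i$ in a suitable basis of $W$. These are the equations \eqref{eq:heis}.
\end{proof}

The classification of Sasakian nilmanifolds \cite{CDMY1}, an input to the proof in \cite{Bazzoni}, now comes out as a consequence.

\begin{corollary}
If a compact Sasakian manifold $S$ of dimension $2n+1\geq3$ admits a map of non-zero degree to a nilmanifold $\Gamma\bs G$ of the same dimension, then $G\cong H(1,n)$.
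\end{corollary}

\begin{proof}
The product $S\times S^1$ is Vaisman, so $\fg\oplus\bR$ is the Lie algebra of $H(1,n)\times\bR$ by Theorem \ref{main}. Hence the centre and the commutator of $\fg$ coincide and have dimension one, which characterizes the Heisenberg algebra.
\end{proof}

\begin{remark}
The K\"ahler counterpart of Theorem \ref{main} says that a nilmanifold dominated by a compact K\"ahler manifold is a torus. It follows from \cite{DGMS} and \cite{Hasegawa}, because formality passes to the target of a map of non-zero degree \cite{MSZ}. The argument above also proves it directly: omit $A$, $B$, $\theta$ and $\eta$, and take $W=E$ and $\sigma=\omega$.
\end{remark}

\begin{remark}
The Killing fields $A$ and $B$ are essential to the argument, and we make no claim about Ugarte's conjecture for general lcK structures.
\end{remark}

\section{Two examples}\label{sec:3}

The first example shows that Theorem \ref{main} covers more than Vaisman nilmanifolds. The second locates the role of integrability.

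\subsection{Example 1}
Let $N$ be the quotient of $H(1,1)$ which is a circle bundle of Euler number $1$ over $T^2$. Pull this bundle back along a branched double cover $\Sigma\to T^2$, where $\Sigma$ has genus $2$. The total space $S$ is a circle bundle of Euler number $2$ over $\Sigma$, hence Sasakian. So $V=S\times S^1$ is Vaisman, and it maps with degree $2$ onto the nilmanifold $N\times S^1$. Since $b_1(V)=5$, the manifold $V$ is not homotopy equivalent to a nilmanifold. In particular $F$ cannot be a covering, and the forms $\alpha^k$ must be linearly dependent at some point. The proof only uses their independence in the integrated sense \eqref{eq:top}.

\subsection{Example 2}
Consider the 6-dimensional nilpotent Lie algebra with
\[
de^1=de^2=de^3=de^6=0,\qquad de^4=e^1\wedge e^2,\qquad de^5=e^1\wedge e^4+e^2\wedge e^3 .
\]
Its structure constants are rational, so it defines a nilmanifold. Declare the basis orthonormal, and define an almost complex structure by $JX_1=X_4$, $JX_2=X_3$ and $JX_5=X_6$. Then $d\omega=\theta\wedge\omega$ with $\theta=e^6$ parallel. The fields $A=X_6$ and $B=X_5$ are central, so they are Killing and preserve $J$. Steps 1 and 2 hold with $F=\id$, and yet the algebra is 3-step nilpotent. It is Step 3 that fails, because $J$ is not integrable: $e^1$ is basic and harmonic, but $Je^1=-e^4$ is not closed.

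\end{document}
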